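# $K$-types of highest weight Harish-Chandra modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(\mathfrak g,\mathfrak k)$ be an irreducible Hermitian symmetric pair, and let $L$ be a simple highest weight Harish-Chandra module. The classical modules of covariants are unitary examples. We give a subtraction-free formula for the multiplicity of every $K$-type in $L$, assuming neither unitarity nor regularity. For $\mathfrak g$ of type ADE, the formula and its proof are uniform: the multiplicity counts certain walks whose steps are the weights of a minuscule representation. As a corollary, we obtain a positive formula for the Hilbert series of $L$. We also give positive rules for the two remaining families, $\mathrm{Sp}(2n,\mathbb R)$ and $\mathrm{SO}(2,2m+1)$.

## 1. Introduction

### Highest weight Harish-Chandra modules

Let $G_{\mathbb R}$ be a simply connected simple Lie group of Hermitian type, with complexified Lie algebra $\mathfrak g=\mathfrak p^-\oplus\mathfrak k\oplus\mathfrak p^+$. Each finite-dimensional simple $\mathfrak k$-module $F_\lambda$ generates a generalized Verma module $N_\lambda\cong S(\mathfrak p^-)\otimes F_\lambda$, with simple quotient $L_\lambda$. These quotients are the simple highest weight Harish-Chandra modules of $G_{\mathbb R}$. They include the finite-dimensional representations, the holomorphic discrete series, and (by Howe duality) the modules of covariants of the classical groups.

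The characters of the $L_\lambda$ have been known since the 1980s, through Kazhdan–Lusztig theory and its explicit form for Hermitian pairs [LS, Bo, ES]. They express a $K$-type multiplicity $[L_\lambda:F_\mu]$ as an alternating sum of tensor product multiplicities. The problem considered here is to remove the cancellation.

### Subtraction-free formulas

Positive formulas are known for several special families. For one-dimensional $F_\lambda$, they follow from the work of Schmid [Sc] and Faraut–Korányi [FK]. For finite-dimensional $L_\lambda$, one has Littelmann's branching rule [Li]. For modules of covariants, seesaw duality turns the problem into classical branching, which is treated with signs in [EW] and positively in [Su, Kw, JK].

Erickson and Hunziker [EH] obtained positive formulas for Hilbert series of modules of covariants, from Stanley decompositions indexed by lattice paths and tableaux. They proposed extending their program to all unitary highest weight modules, and carried this out for the Wallach representations of type ADE. For general unitary modules, Enright and Joseph [EJ] gave a structural description in terms of PRV components. Explicit $K$-types have remained difficult to extract. Recently Pandžić and Zhang [PZ] determined them, case by case, for one family of multiplicity-free unitary modules.

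We treat all simple highest weight modules at once, unitary or not. Our results determine $K$-types and Hilbert series, but we do not construct bases or Stanley decompositions.

### Main result: a nontechnical overview

Suppose that $\mathfrak g$ is simply laced, and let $\zeta$ be the minuscule fundamental weight orthogonal to the roots of $\mathfrak k$. A *walk from $x$ to $y$* starts at $x$, takes steps in the Weyl orbit of $\zeta$, stays strictly $\mathfrak k$-dominant, and is at $y+t\zeta$ for all large times $t$.

**Theorem** (see Theorem 3.3). *Let $\mathfrak g$ be of type ADE, and let $\lambda$ be integral. Then $[L_\lambda:F_\mu]$ is the number of minimal standard walks from $\lambda+\rho$ to $\mu+\rho$.*

The two adjectives have the following meaning.

- A walk is *standard* if its steps weakly increase, where consecutive steps are compared in the dominance order of the Weyl chamber *currently containing the walk*.
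- A walk is *minimal* if no walk with the same image in $\mathfrak h^*/W$ starts at a lower weight.

For example, take $\mathrm{SU}(2,2)$, where a step adds $1$ to two of four coordinates. Let $\lambda+\rho=(3,1\mid2,0)$, so that $L_\lambda$ is not unitary, and let $\mu+\rho=(2,0\mid3,1)$. There are two standard walks:
$$
\begin{aligned}
&(3,1\mid2,0)\to(3,2\mid2,1)\to(4,2\mid3,1)\to(5,3\mid3,1)\to\cdots,\\
&(3,1\mid2,0)\to(3,1\mid3,1)\to(4,2\mid3,1)\to(5,3\mid3,1)\to\cdots.
\end{aligned}\tag{1.1}
$$
They account for the two copies of $F_\mu$ in $N_\lambda$. The second walk is not minimal, because its first point can be replaced by the lower weight $(2,0\mid3,1)$. The first walk is minimal (Example 3.6), so $[L_\lambda:F_\mu]=1$.

We prove the theorem in Section 4. Littelmann's rule compares steps in one fixed chamber. We show that using the moving chamber does not change the total count, and that it makes the count compatible with translation functors. Both facts come from one family of local involutions.

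The idea of reading two families of lattice paths in an interleaved order, and sorting them by Temperley–Lieb type, is due to Nguyen and Pylyavskyy [NP], building on Rhoades–Skandera [RS]. Their Littlewood–Richardson rule for Temperley–Lieb immanants suggested our construction, and is closely related to its type A case. The indecomposability statement in Lemma 4.6 is known (see [BDHN, BDFHN]); we include a short proof.

### Complications with two root lengths

If $\mathfrak g$ is not simply laced, then $\zeta$ is not minuscule and the argument does not apply directly. In Section 5 we reduce $\mathrm{Sp}(2n,\mathbb R)$ to type D using the super duality of Cheng–Lam–Wang [CLW], and we treat $\mathrm{SO}(2,2m+1)$ by interlacing patterns. This covers every irreducible Hermitian symmetric pair.

## 2. Hermitian symmetric pairs and parabolic category $\mathcal O$

### Notation

Let $\Phi\supset\Phi^+$ be the roots and positive roots of $\mathfrak g$, with simple roots $\alpha_i$, simple reflections $s_i$, and Weyl group $W$. The roots of $\mathfrak k$ are called *compact*, and $W_c$ is their Weyl group. We write $x\le x'$ if $x'-x$ is a sum of positive roots.

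We use $\rho$-shifted parameters throughout:
$$F(x)=F_{x-\rho},\qquad N(x)=N_{x-\rho},\qquad L(x)=L_{x-\rho}.$$
Likewise, $M(x)$ is the ordinary Verma module with highest weight $x-\rho$.

Until Section 5, $\mathfrak g$ is simply laced and $(\alpha,\alpha)=2$ for all roots. Put
$$\Omega=W\zeta,\qquad \Lambda=\{x\text{ integral}:(x,\alpha)>0\text{ for all compact }\alpha\in\Phi^+\}.$$
Then $(\delta,\alpha)\in\{0,\pm1\}$ for all $\delta\in\Omega$ and $\alpha\in\Phi$. A root $\alpha$ is compact exactly when $(\zeta,\alpha)=0$.

For $x,z\in\Lambda$, let $d(x,z)=[N(x):L(z)]$ be the composition multiplicity. We have
$$d(x,x)=1,\qquad d(x,z)\ne0\ \Longrightarrow\ z\in Wx\text{ and }z\le x.\tag{2.1}$$
The $K$-type $F(y)$ can occur in $N(x)\cong S(\mathfrak p^-)\otimes F(x)$ only in degree $(x-y,\zeta)$.

### Littelmann's rule

Let $V(n\zeta)$ be the finite-dimensional $\mathfrak g$-module with highest weight $n\zeta$. Its Lakshmibai–Seshadri paths are the concatenations of steps $\delta_1\le\dots\le\delta_n$ in $\Omega$. The branching and tensor product rules therefore read as follows.

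**Lemma 2.1** ([Li]). *For $x,x'\in\Lambda$, the multiplicity $[F(x)\otimes V(n\zeta):F(x')]$ is the number of sequences $\delta_1\le\dots\le\delta_n$ in $\Omega$ with sum $x'-x$ such that every $x+\delta_1+\dots+\delta_t$ lies in $\Lambda$.*

The kernel of $N_{n\zeta}\to V(n\zeta)$ is generated in degree $n+1$. Hence
$$[N(x):F(y)]=[F(x)\otimes V(n\zeta):F(y+n\zeta)]\qquad\text{for }n\ge(x-y,\zeta).\tag{2.2}$$

### Projective modules

We use the following facts about the parabolic category $\mathcal O$ for $\mathfrak k\oplus\mathfrak p^+$; see [Hu, Ch. 7 and 9]. If $x$ is dominant, then $N(x)$ is projective. Tensoring with a finite-dimensional module preserves projectives, as does projecting onto a central character. The projective cover $P(z)$ of $L(z)$ has class
$$[P(z)]=\sum_x d(x,z)\,[N(x)].\tag{2.3}$$
For a dominant integral weight $x$ with stabilizer $W_x$, translation to the principal block sends $[M(wx)]$ to $\sum_{u\in W_x}[M(wu\rho)]$.

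Let $W^c$ be the set of shortest representatives of $W_c\backslash W$. The map $w\mapsto w^{-1}\zeta$ is a bijection $W^c\to\Omega$. The *antispherical module* of the Hecke algebra has a $\mathbb Z[q^{\pm1}]$-basis $\{e_\gamma:\gamma\in\Omega\}$, on which the Kazhdan–Lusztig generators act by
$$e_\gamma h_i=\begin{cases}e_{s_i\gamma}+q^{(\gamma,\alpha_i)}e_\gamma,&(\gamma,\alpha_i)=\pm1,\\0,&(\gamma,\alpha_i)=0.\end{cases}\tag{2.4}$$
Its bar involution inverts $q$, fixes $e_\zeta$, and commutes with each $h_i$. The next lemma is the parabolic form of the Kazhdan–Lusztig conjecture, proved in [BB, BK]; see [CC] and [So, §3].

**Lemma 2.2.** *For $w\in W^c$ and $\delta=w^{-1}\zeta$, there is a unique bar-invariant element of $e_\delta+\sum_\gamma q\mathbb Z[q]\,e_\gamma$. Under $q\mapsto1$ and $e_{u^{-1}\zeta}\mapsto[N(u\rho)]$ for $u\in W^c$, it specializes to $[P(w\rho)]$.*

## 3. Main result: $K$-types via walks

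### Uniform overview

Each $x\in\Lambda$ determines a positive system
$$\Phi^+(x)=\{\alpha\in\Phi:(x,\alpha)>0\}\cup\{\alpha\in\Phi^+:(x,\alpha)=0\}.$$
We write $\delta\le_x\delta'$ if $\delta'-\delta$ is a sum of roots in $\Phi^+(x)$. For dominant $x$, this is the usual order.

**Definition 3.1** (Standard walks). A *walk from $x$ to $y$* is a sequence $x=x_0,x_1,x_2,\dots$ in $\Lambda$ whose steps $\delta_t=x_t-x_{t-1}$ lie in $\Omega$, and such that $x_t=y+t\zeta$ for all large $t$. It is *standard at time $t\ge1$* if
$$\delta_t\le_{x_{t-1}}\delta_{t+1},$$
and *standard* if this holds for all $t\ge1$.

**Definition 3.2** (Minimal walks). Two walks $(x_t)$ and $(x'_t)$ are *conjugate* if $x'_t\in Wx_t$ for every $t$. The starting points of the conjugates of a walk have a least element (Proposition 4.7), called the *type* of the walk. A walk is *minimal* if its type is its own starting point.

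The type is computed in one backward pass. Choose $n$ such that $x_t$ is dominant and regular for all $t\ge n$, and set
$$Z_n=\{x_n\},\qquad Z_{t-1}=\{a\in\Lambda\cap Wx_{t-1}:b-a\in\Omega\text{ for some }b\in Z_t\}.\tag{3.1}$$
Then the type is the least element of $Z_0$.

### Details for $\mathrm{SU}(p,q)$ and $\mathrm{SO}^*(2\ell)$

For $\mathrm{SU}(p,q)$, a point of $\Lambda$ is represented by two strictly decreasing blocks of integers, of lengths $p$ and $q$. A step adds $1$ to exactly $p$ coordinates. List the coordinates in decreasing order of their values at time $t-1$, putting the first block first in a tie. The walk is standard at $t$ if, in every initial segment of this list, at least as many coordinates move in step $t+1$ as in step $t$.

For $\mathrm{SO}^*(2\ell)$, a point of $\Lambda$ is a strictly decreasing $\ell$-tuple in $\mathbb Z$ or in $\frac12+\mathbb Z$. A step changes every coordinate by $\pm\frac12$, with an even number of minus signs. List the coordinates by decreasing absolute value at time $t-1$, putting the positive one first in a tie. Call a move *outward* if its sign is the sign of that coordinate at time $t-1$, counting $0$ as positive. The walk is standard at $t$ if every initial segment has at least as many outward moves in step $t+1$ as in step $t$.

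### Main result

**Theorem 3.3.** *Let $(\mathfrak g,\mathfrak k)$ be a Hermitian symmetric pair of type ADE, and let $x,y,z\in\Lambda$. The number of standard walks from $x$ to $y$ of type $z$ is*
$$[N(x):L(z)]\cdot[L(z):F(y)].$$
*In particular,*
$$
\begin{aligned}
{}[N(x):F(y)]&=\#\{\text{standard walks from $x$ to $y$}\},\\
[L(x):F(y)]&=\#\{\text{minimal standard walks from $x$ to $y$}\}.
\end{aligned}
$$

Nonintegral parameters are also covered. If $x$ is not integral, then no noncompact root is integral on $x$, so $L(x)=N(x)$. Choose $s\in\mathbb C$ with $x+s\zeta\in\Lambda$. Then $[L(x):F(y)]$ counts all standard walks from $x+s\zeta$ to $y+s\zeta$.

**Corollary 3.4.** *For $x\in\Lambda$, the Hilbert series of the graded $S(\mathfrak p^-)$-module $L(x)$ is*
$$\sum\dim F(y)\;t^{(x-y,\zeta)},$$
*summed over all $y$ and all minimal standard walks from $x$ to $y$.*

*Proof.* Every copy of $F(y)$ lies in degree $(x-y,\zeta)$. $\square$

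**Example 3.5** ($\mathrm{SU}(1,1)$). Here $\Lambda=\mathbb Z$ and the steps are $\pm1$. Let $x>0$. For each $j\ge0$ there is one standard walk from $x$ to $x-2j$. If $j\le x$, it takes $j$ steps down and then rises forever. If $j>x$, it descends to $0$, makes $j-x$ excursions to $-1$, and then rises.

A walk that meets $0$ has a conjugate starting at $-x$. Thus the minimal walks are those with $j<x$, and $\dim L(x)=x$.

**Example 3.6** ($\mathrm{SU}(2,2)$). For the first walk in (1.1), the recursion (3.1) gives
$$
\begin{aligned}
Z_3&=\{(5,3\mid3,1)\}, & Z_2&=\{(4,2\mid3,1),\ (4,3\mid2,1)\},\\
Z_1&=\{(3,2\mid2,1)\}, & Z_0&=\{(3,1\mid2,0),\ (3,2\mid1,0)\}.
\end{aligned}
$$
The least element of $Z_0$ is $(3,1\mid2,0)$, so the walk is minimal.

## 4. Proof of Theorem 3.3

Until the last subsection, we work with *$n$-step walks* $x_0,\dots,x_n$ in $\Lambda$. Such a walk is standard if it is standard at the times $1,\dots,n-1$.

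We also need the opposite way of breaking ties. Define *costandard* by using $\le_{x_{t-1}-\zeta}$ in place of $\le_{x_{t-1}}$. The positive system $\Phi^+(x-\zeta)$ is obtained from $\Phi^+(x)$ by negating the roots that vanish on $x$.

### Shadows and frames

Let $\bar x$ be the dominant element of $Wx$, and put $I(x)=\{i:(\bar x,\alpha_i)=0\}$. The *shadow* of a walk is the sequence $(\bar x_0,\dots,\bar x_n)$. For a set $J$ of pairwise nonadjacent nodes of the Dynkin diagram, write $s_J=\prod_{j\in J}s_j$ and $\alpha_J=\sum_{j\in J}\alpha_j$.

**Lemma 4.1.** *Let $a,b\in\Lambda$.*

1. *Every root vanishing on $a$ is noncompact, and the nodes in $I(a)$ are pairwise nonadjacent.*
2. *If $b-a\in\Omega$, then $(a,b)=(w\bar a,w\bar b)$ for some $w\in W$.*

*Proof.* No compact root vanishes on $a$, by the definition of $\Lambda$. Adjacent nodes in $I(a)$ would give three roots $\alpha,\beta,\alpha+\beta$ vanishing on $a$. Their pairings with $\zeta$ cannot all be odd. This proves (1).

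For (2), choose $w$ with $w^{-1}(a+b)$ dominant. For every root $\alpha$, the integers $(a,\alpha)$ and $(b,\alpha)$ differ by at most $1$. Hence $w^{-1}a$ and $w^{-1}b$ are both dominant. $\square$

Fix a time $t$, and write $(a,b,c)=(x_{t-1},x_t,x_{t+1})$. Let $D$ and $X$ be the sets of nodes $i$ at which $\big((\bar a,\alpha_i),(\bar b,\alpha_i),(\bar c,\alpha_i)\big)$ equals $(0,1,0)$ and $(1,0,1)$, respectively.

Applying Lemma 4.1 twice, we can write
$$a=w\bar a,\qquad b=w\bar b,\qquad c=ws_J\bar c,\qquad J\subseteq I(b).\tag{4.1}$$
A node $j\in J\cap I(c)$ can be discarded. A node $j\in J\cap I(a)$ can be discarded after replacing $w$ by $ws_j$. We may therefore assume $J\subseteq X$, so that $s_J\bar c=\bar c-\alpha_J$. We then call $(w,J)$ a *frame*.

Put $\varepsilon_i=(w\alpha_i,\zeta)$. For $i\in I(a)\cup I(b)$ we have $\varepsilon_i=\pm1$. Adjacent nodes in this set have opposite signs, because the sum of their simple roots is a root.

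Finally, write
$$v=\bar a-2\bar b+\bar c=\sum_i m_i\alpha_i,\qquad m_i\in\mathbb Z.$$
We call the shadow *convex at $t$* if $m_i\ge0$ for all $i\notin D$. In that case, set
$$C=\{i:m_i<0\}\subseteq D,\qquad Y=\{j\in I(b):j\text{ is adjacent to a node of }C\}.$$
Convexity and the sets $C$ and $Y$ depend only on the shadow.

**Lemma 4.2.** *Suppose that the shadow is convex at $t$.*

1. *We have $m_i=-1$ for all $i\in C$.*
2. *Every node of $Y$ has exactly two neighbors in $C$.*
3. *No node of $C$ has a neighbor in $J$.*
4. *For $i\in C$, the root $w\alpha_i$ is determined by the pair $(a,b)$. It is also determined by the pair $(b,c)$.*

*Proof.* (1) Let $i\in C$. Its neighbors $j$ lie outside $D$, so $m_j\ge0$. The equation
$$-2=(v,\alpha_i)=2m_i-\sum_{j\sim i}m_j$$
forces $m_i=-1$, and also $m_j=0$ for every neighbor $j$.

(2) A node $j\in Y$ lies outside $I(a)\cup I(c)$ by Lemma 4.1, so $j\in X$. Since $m_j=0$, we get $2=(v,\alpha_j)=-\sum_{i\sim j}m_i$. Thus $j$ has at least two neighbors in $C$. If $i_1,i_2,i_3$ were three such neighbors, the root $w(\alpha_j+\alpha_{i_1}+\alpha_{i_2}+\alpha_{i_3})$ would pair with $\zeta$ to give $\pm2$, which is impossible.

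(3) Suppose $i\in C$ has exactly one neighbor $j\in J$. Then $ws_J\alpha_i=w(\alpha_i+\alpha_j)$ is a compact root vanishing on $c$, a contradiction. So every node of $C$ with a neighbor in $J$ has at least two, and these neighbors lie in $Y$. By (2), such nodes of $C$, together with $J\cap Y$, span a subgraph in which every vertex has degree at least $2$. The Dynkin diagram is a tree, so this subgraph is empty.

(4) The pair $(a,b)$ determines $w$ up to reflections $s_k$ with $k\in I(a)\cap I(b)$, and these fix $\alpha_i$. In the same way, $(b,c)$ determines $ws_J\alpha_i$. By (3), this root equals $w\alpha_i$. $\square$

**Lemma 4.3.** *A walk is standard at $t$ if and only if its shadow is convex at $t$ and $\varepsilon_i=-1$ for all $i\in C$. It is costandard at $t$ if and only if its shadow is convex at $t$ and $\varepsilon_i=+1$ for all $i\in C$.*

*Proof.* For $u$ in the root lattice,
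$$\text{if }(u,\alpha_i)\ge1,\text{ then}\qquad u\ge0\iff u-\alpha_i\ge0.\tag{4.2}$$
Indeed, if $u\ge0$ and $(u,\alpha_i)\ge1$, then the coefficient of $\alpha_i$ in $u$ is positive.

Let $S=\{i\in I(a):\varepsilon_i=-1\}$, so that $\Phi^+(a)=ws_S\Phi^+$. Put
$$v_0=w^{-1}(\delta_{t+1}-\delta_t)=v-\alpha_J.$$
The walk is standard at $t$ exactly when $s_Sv_0\ge0$.

For $i\in I(a)$ we have $(w^{-1}\delta_t,\alpha_i)=(\bar b,\alpha_i)\in\{0,1\}$, so $-2\le(v_0,\alpha_i)\le1$. The value $-2$ occurs exactly when $(\bar b,\alpha_i)=1$ and $(\bar c-\alpha_J,\alpha_i)=0$. Equivalently, $i$ belongs to
$$D_0=\{i\in D:i\text{ has no neighbor in }J\}.$$

The roots indexed by $S$ are mutually orthogonal, so we may apply (4.2) to them one at a time. For $i\in S\setminus D_0$, the reflection $s_i$ does not affect positivity. For $i\in S\cap D_0$, it adds $2\alpha_i$, which has the same effect on positivity as adding $\alpha_i$. Hence
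$$s_Sv_0\ge0\iff v_0+\alpha_{S\cap D_0}\ge0\iff v+\alpha_{S\cap D_0}\ge0.$$
The second equivalence is again (4.2), since $v+\alpha_{S\cap D_0}$ pairs to $2$ with each of the mutually orthogonal roots $\alpha_j$ for $j\in J$.

The last inequality implies convexity and $C\subseteq S$. Conversely, these two conditions imply it, by parts (1) and (3) of Lemma 4.2. For costandard walks, the same argument applies with $S=\{i\in I(a):\varepsilon_i=+1\}$. $\square$

### Reversing loops

Suppose a shadow is convex at every time. A *loop at time $t$* is a connected component $\Gamma$ of the subdiagram on $C\cup Y$. For $\mathrm{SU}(p,q)$, if the coordinates are drawn as lattice paths, these are the closed curves confined between times $t-1$ and $t+1$.

Every edge of $\Gamma$ joins $C$ to $Y$. Thus, for a walk with this shadow, all nodes of $\Gamma\cap C$ have the same sign $\varepsilon_i$. We call this sign the *orientation* of the loop. It is independent of the frame, by Lemma 4.2(4).

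**Proposition 4.4.** *For every shadow $\mathbf s$ there is a number $\omega(\mathbf s)$ with the following property. Among the walks with shadow $\mathbf s$ and any prescribed endpoints $x_0,x_n$, the standard walks and the costandard walks each make up the fraction $\omega(\mathbf s)$.*

*Proof.* If convexity fails at some time, take $\omega(\mathbf s)=0$, by Lemma 4.3. Otherwise, a walk is standard when all its loops have orientation $-1$, and costandard when all have orientation $+1$.

We construct, for each loop, an involution that reverses its orientation and preserves the shadow, the endpoints, and all other orientations. If there are $k$ loops, all $2^k$ assignments of orientations then occur equally often, and we may take $\omega(\mathbf s)=2^{-k}$.

Let $\Gamma$ be a loop at time $t$, and put $\sigma=s_{\Gamma\cap C}$. Replace $b=x_t$ by
$$b'=w\sigma\bar b=b-\sum_{i\in\Gamma\cap C}w\alpha_i.$$
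By Lemma 4.2(4), this does not depend on the frame. The element $\sigma$ fixes $\bar a$, and it fixes $s_J\bar c$ by Lemma 4.2(3). Hence $b'-a$ and $c-b'$ lie in $\Omega$.

We check that $b'\in\Lambda$. Since $b'$ is one step from $a$, it pairs nonnegatively with every compact positive root. The roots vanishing on $b'$ are $\pm w\sigma\alpha_j$ for $j\in I(b)$. If $j\notin\Gamma$, then $\sigma\alpha_j=\alpha_j$. If $j\in\Gamma$, then Lemma 4.2(2) gives $\sigma\alpha_j=\alpha_j+\alpha_i+\alpha_{i'}$, with $\varepsilon_i=\varepsilon_{i'}=-\varepsilon_j$. In both cases $(w\sigma\alpha_j,\zeta)=\pm1$. Thus no compact root vanishes on $b'$.

We have obtained a walk with the same shadow and endpoints, and with frame $(w\sigma,J)$ at time $t$. At that time, only the orientation of $\Gamma$ has changed. By Lemma 4.2(4), the orientations at time $t-1$ are determined by $(x_{t-2},x_{t-1})$, and those at time $t+1$ by $(x_{t+1},x_{t+2})$. So these are unchanged, as are the orientations at all remaining times. Repeating the construction restores $b$. $\square$

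**Proposition 4.5.** *The number of standard $n$-step walks from $x$ to $x'$ is $[F(x)\otimes V(n\zeta):F(x')]$.*

*Proof.* Denote this number by $f(x,x')$. By Proposition 4.4, it also counts the costandard walks from $x$ to $x'$. Subtracting $\zeta$ from every point turns these into the standard walks from $x-\zeta$ to $x'-\zeta$. Therefore
$$f(x,x')=f(x+k\zeta,\,x'+k\zeta)\qquad\text{for all }k\in\mathbb Z.$$
For large $k$, every $n$-step walk starting at $x+k\zeta$ stays dominant. Standardness then means $\delta_1\le\dots\le\delta_n$, and Lemma 2.1 applies. $\square$

### Walks with a given shadow

**Lemma 4.6.** *At $q=1$, every product $e_\zeta h_{i_1}\cdots h_{i_k}$ specializes to a nonnegative multiple of a single class $[P(w\rho)]$.*

*Proof.* By (2.4), we have $h_i^2=(q+q^{-1})h_i$, and nonadjacent generators commute. We claim that $h_ih_jh_i=h_i$ for adjacent nodes $i,j$.

The image of $h_i$ is spanned by the vectors $u=e_{\gamma-\alpha_i}+qe_\gamma$ with $(\gamma,\alpha_i)=1$. Here $(\gamma,\alpha_j)$ is $0$ or $-1$, and accordingly
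$$uh_j=e_{\gamma-\alpha_i-\alpha_j}+qe_{\gamma-\alpha_i}\qquad\text{or}\qquad uh_j=qe_{\gamma+\alpha_j}+e_\gamma.$$
In both cases, $h_i$ kills the first term and sends the second to $u$. This proves the claim.

As in [Fa], we may now shorten the word, at the cost of a power of $q+q^{-1}$, until no sequence of commutations produces a factor $ii$ or $iji$. By Tits' solution of the word problem, the resulting word is reduced, and all reduced words for its product $w$ differ by commutations. If $w\notin W^c$, one of them begins with a compact node, and our product is zero.

Suppose $w\in W^c$, and put $\delta=w^{-1}\zeta$. We show by induction on length that the coefficient of $e_\gamma$ is an integer multiple of $q^{|\gamma-\delta|^2/2}$. Prefixes of $w$ lie in $W^c$, so each new letter $i$ satisfies $(\delta,\alpha_i)=1$ for the current $\delta$. The inductive step follows from (2.4) and the identities
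$$|s_i\gamma-s_i\delta|^2=|\gamma-\delta|^2,\qquad \tfrac12|\gamma-s_i\delta|^2=\tfrac12|\gamma-\delta|^2+(\gamma,\alpha_i).$$
The coefficient of $e_\delta$ is $1$, since the word is reduced. The product is also bar-invariant, so Lemma 2.2 applies. $\square$

**Proposition 4.7.** *Let $\mathbf s$ be the shadow of an $n$-step walk whose endpoint $x_n$ is dominant and regular. There are $z(\mathbf s)\in\Lambda$ and $m(\mathbf s)>0$ such that, for every $x\in\Lambda$, the number of walks from $x$ to $x_n$ with shadow $\mathbf s$ is*
$$m(\mathbf s)\,d(x,z(\mathbf s)).$$
*In particular, by (2.1), $z(\mathbf s)$ is the least starting point of such a walk.*

*Proof.* Set $Q_n=N(x_n)$. Let $Q_{t-1}$ be the summand of $Q_t\otimes V(\zeta)^*$ with the generalized central character of $\bar x_{t-1}$. These modules are projective. Since $\zeta$ is minuscule,
$$[N(b)\otimes V(\zeta)^*]=\sum_{a\in\Lambda,\ b-a\in\Omega}[N(a)].$$
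Hence the coefficient of $[N(x)]$ in $[Q_0]$ is the number of walks in question. By (2.3), it suffices to show that all indecomposable summands of $Q_0$ are isomorphic.

Identify the Grothendieck group of the principal block of ordinary category $\mathcal O$ with $\mathbb Z[W]$, via $[M(w\rho)]\leftrightarrow w$. On the span of the generalized Verma classes, right multiplication by $1+s_i$ is the specialization of $h_i$.

Let $W_t$ be the stabilizer of $\bar x_t$, and let $T_t$ denote translation from $\bar x_t$ to the principal block. By Lemma 4.1(1),
$$T_t[M(w\bar x_t)]=w\theta_t,\qquad\text{where}\quad\theta_t=\prod_{i\in I(x_t)}(1+s_i).$$
By Lemma 4.1(2), whose proof applies to any integral weights, the elements $a\in W\bar x_{t-1}$ with $w\bar x_t-a\in\Omega$ form the set $wW_t\bar x_{t-1}$. Therefore
$$T_{t-1}[Q_{t-1}]=\frac{T_t[Q_t]\cdot\theta_{t-1}}{|W_{t-1}\cap W_t|}.$$

Since $T_n[Q_n]=[N(\rho)]$, Lemma 4.6 shows that $T_0[Q_0]$ is a multiple of a single class $[P(w\rho)]$. Translation preserves projectives, so the same is true of $T_0[P]$ for each indecomposable summand $P$ of $Q_0$. The map $T_0$ is injective on Grothendieck groups, since distinct Verma classes go to sums over disjoint cosets. Thus the summands have proportional classes, and so they are isomorphic. $\square$

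### Completing the proof

Conjugate infinite walks agree at all large times, because both are eventually dominant. If $x_t$ is dominant and regular for all $t\ge n$, then Lemma 4.1(2) and downward induction show that every conjugate agrees with $(x_t)$ for $t\ge n$. Proposition 4.7 therefore justifies Definition 3.2 and the recursion (3.1).

*Proof of Theorem 3.3.* Fix $y$, and let $x$ range over the finite set $\Lambda_0$ of points of $\Lambda$ in one $W$-orbit.

We first pass to finite walks. Consider a walk from $x$ to $y$, or an $n$-step walk from $x$ to $y+n\zeta$. We have
$$r:=(x-y,\zeta)=\sum_t(\zeta-\delta_t,\zeta),$$
and each step other than $\zeta$ contributes at least $1$. So at most $r$ steps differ from $\zeta$.

For a noncompact positive root $\beta$, this gives $(x_t,\beta)\ge(x,\beta)+t-2r$. Hence $x_t$ is dominant and regular for all $t\ge t_0$, where $t_0$ depends only on $x$ and $y$. If the walk is standard, its steps after time $t_0$ weakly increase in the usual order. As $\zeta$ is the greatest element of $\Omega$, we get $\delta_t=\zeta$ for $t>t_0+r$.

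Thus, for one sufficiently large $n$ and all $x\in\Lambda_0$, truncation identifies the standard walks from $x$ to $y$ with the standard $n$-step walks from $x$ to $y+n\zeta$. By Proposition 4.5 and (2.2), their number is $[N(x):F(y)]$.

Now sort these walks by their shadows. For $z\in\Lambda_0$, put
$$B(z)=\sum_{\mathbf s\,:\,z(\mathbf s)=z}\omega(\mathbf s)\,m(\mathbf s),$$
where $\mathbf s$ runs over the shadows of $n$-step walks from points of $\Lambda_0$ to $y+n\zeta$. By Propositions 4.4 and 4.7, the number of standard walks from $x$ to $y$ of type $z$ is $d(x,z)B(z)$. Summing over $z$ gives
$$\sum_z d(x,z)\,B(z)=[N(x):F(y)]=\sum_z d(x,z)\,[L(z):F(y)]\qquad\text{for all }x\in\Lambda_0.$$
The matrix $(d(x,z))$ is unitriangular, so $B(z)=[L(z):F(y)]$. $\square$

## 5. $K$-types for $\mathrm{Sp}(2n,\mathbb R)$ and $\mathrm{SO}(2,2m+1)$

### The symplectic group

For a partition $\sigma$, let $\sigma'$ be its conjugate. As in [EH], let $\overleftarrow{\sigma}$ denote $\sigma$ padded with zeros and then reversed.

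Any highest weight for $(\mathfrak{sp}_{2n},\mathfrak{gl}_n)$, together with any candidate $K$-type, can be written as
$$\lambda=(s^n)-\overleftarrow{\sigma},\qquad\mu=(s^n)-\overleftarrow{\tau},$$
where $s\in\mathbb C$ and $\sigma,\tau$ are partitions with at most $n$ parts. Choose $\ell\ge\max\{\sigma_1,\tau_1,4\}$, and define weights for $(\mathfrak{so}_{2\ell},\mathfrak{gl}_\ell)$ by
$$\lambda^\dagger=((-s)^\ell)-\overleftarrow{\sigma'},\qquad\mu^\dagger=((-s)^\ell)-\overleftarrow{\tau'}.$$

Super duality [CLW, §§2–4, case $m=0$] matches the simple modules for $\mathfrak{sp}_{2\infty}$ and $\mathfrak{so}_{2\infty}$ at opposite levels, and conjugates the partitions labeling their $\mathfrak{gl}_\infty$-types. The truncation functors of that paper recover the simple modules of finite rank. Together, these results give
$$[L_\lambda:F_\mu]=[L_{\lambda^\dagger}:F_{\mu^\dagger}].$$
Applying Theorem 3.3 to the right-hand side proves the following.

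**Proposition 5.1.** *Suppose $2s\in\mathbb Z$, and let $\rho^\dagger=(\ell-1,\dots,1,0)$. Then $[L_\lambda:F_\mu]$ is the number of minimal standard $\mathrm{SO}^*(2\ell)$-walks from $\lambda^\dagger+\rho^\dagger$ to $\mu^\dagger+\rho^\dagger$. If $2s\notin\mathbb Z$, the multiplicity is obtained by setting $s=0$ and counting all standard walks.*

### The odd orthogonal group

Let $\mathfrak g=\mathfrak{so}_{2m+3}$ and $\mathfrak k=\mathfrak{so}_2\oplus\mathfrak{so}_{2m+1}$. A parameter has the form $x=(a\mid b)$, where $a\in\mathbb C$ and the entries $b_1>\dots>b_m>0$ all lie in $\mathbb Z$ or all lie in $\frac12+\mathbb Z$. A $K$-type in degree $j$ has parameter $y=(a-j\mid b')$, with $b'_i\in b_1+\mathbb Z$. Set $b_{m+1}=b'_{m+1}=0$.

A sequence $c=(c_1,\dots,c_m)$ in $b_1+\frac12+\mathbb Z$ *interlaces* $b$ if $b_1>c_1>b_2>\dots>b_m>c_m\ge0$. A *pattern* is a pair $(c,k)$ in which $c$ interlaces both $b$ and $b'$, the integer $k\ge0$ is even if $c_m=0$, and
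$$j=k+\sum_i(b_i+b'_i-2c_i-1).$$

**Proposition 5.2.** *The multiplicity $[L(x):F(y)]$ is the number of patterns subject to the following condition, where $p=\#\{i:b_i>|a|\}$.*

1. *If $a\in b_1+\frac12+\mathbb Z$ and $a>0$, require $k<2a$.*
2. *If $a\in b_1+\mathbb Z$, $a<0$, and $|a|\notin\{b_1,\dots,b_m\}$, require $p=0$ or $c_p>|a|$.*
3. *If $a\in b_1+\mathbb Z$, $a>0$, and $a\notin\{b_1,\dots,b_m\}$, require either that $p\ge1$ and $c_p<a$, or that $k<2\big(a-\max\{b_{p+1},b'_{p+1}\}\big)$.*

*In all other cases there is no condition.*

*Proof.* We first show that the patterns count $[N(x):F(y)]$. Put $u(c)=t^{-2c-1}$ for $c>0$, and $u(0)=t^{-1}/(1+t)$. For a single variable $z$,
$$\frac{z^b-z^{-b}}{(1-tz)(1-t/z)}=\sum_{b'>0}g(b,b')\,(z^{b'}-z^{-b'}),$$
where
$$g(b,b')=\frac{t^{|b-b'|}-t^{b+b'}}{1-t^2}=t^{b+b'}\sum_{0\le c<\min\{b,b'\}}u(c).$$
By Weyl's character formula, the graded multiplicity of the $\mathfrak{so}_{2m+1}$-type $b'$ in $N(x)$ is $(1-t)^{-1}\det\big(g(b_i,b'_l)\big)$. The Cauchy–Binet formula turns this into the generating function of the patterns.

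Next we recall the composition series. Jantzen's sum formula [Ja] says that the Jantzen filtration of $N(x)$ satisfies
$$\sum_{i>0}[N(x)^i]=\sum_\beta[N(s_\beta x)].$$
Here $\beta$ runs over the noncompact positive roots with $(x,\beta^\vee)\in\mathbb Z_{>0}$, and $[N(\cdot)]$ is extended $W_c$-antisymmetrically.

Outside cases (1)–(3), this sum is zero, so $N(x)$ is simple. In case (1), the sum is the class of the simple module $N(-a\mid b)$. Subtracting it removes exactly the patterns with $k\ge2a$.

In cases (2) and (3), arrange $|a|,b_1,\dots,b_m$ as $e_1>\dots>e_{m+1}$, and put $e_{m+2}=0$. Let $x_r^\pm$ be the parameter with first entry $\pm e_r$ and remaining entries $e_i$, for $i\ne r$ and $i\le m+1$. These parameters form a chain
$$x_1^+>\dots>x_{m+1}^+>x_{m+1}^->\dots>x_1^-.$$
At each point of the chain, the Jantzen sum is the alternating sum of all later generalized Verma classes. By induction, $[N(x)]$ is the sum of $[L(x)]$ and the next simple class, if there is one. It remains to check that our counts satisfy the same relations.

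Let $J_r$ be the interval $[e_{r+1},e_r)$. Fix $b'$, and give each sequence $c$ the weight $\prod_i u(c_i)$. Let $C_r$ be the total weight of the sequences that interlace $b'$ and have one entry in each interval except $J_r$. Put $C_0=0$.

Record $y$ by $t$ raised to the negative of its first coordinate, and omit the common factor $t^{\sum e_i+\sum b'_i}/(1-t)$. The series for $N(x_r^-)$ and $N(x_r^+)$ are then
$$C_{r-1}+C_r\qquad\text{and}\qquad t^{-2e_r}(C_{r-1}+C_r).$$
The series proposed for $L(x_r^-)$ and $L(x_r^+)$ are
$$C_r\qquad\text{and}\qquad t^{-2e_r}C_{r-1}+(1-t^2)D_r.$$
Here $D_r$ is the total weight of the sequences obtained from those in $C_r$ by inserting an entry $c^*\in J_r$, subject to $c^*>b'_r$ when $r\le m$. To obtain this expression, write $k=2(e_r-c^*)-1+\eta$ with $\eta\in\{0,1\}$. Only $\eta=0$ is allowed when the enlarged sequence ends in $0$.

The relations at the points $x_r^-$ are immediate. For $x_r^+$, observe that unrestricted insertion of $c^*\in J_r$ has total weight
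$$\frac{t^{-2e_r}-t^{-2e_{r+1}}}{1-t^2}\,C_r.$$
For $r\le m$, the insertions with $c^*<b'_r$ give exactly the sequences counted by $D_{r+1}$. Indeed, in both descriptions the entries in $J_r$ and $J_{r+1}$ lie in $[b'_{r+1},b'_r)$, and the conditions on the other entries agree. So the displayed weight is $D_r+D_{r+1}$ for $r\le m$, and it is $D_{m+1}$ for $r=m+1$. These are the required relations. $\square$

## References

[BB] A. Beilinson and J. Bernstein, *Localisation de $\mathfrak g$-modules*, C. R. Acad. Sci. Paris 292 (1981).

[BDFHN] C. Bowman, M. De Visscher, N. Farrell, A. Hazi, and E. Norton, *Oriented Temperley–Lieb algebras and combinatorial Kazhdan–Lusztig theory*, arXiv:2212.09402.

[BDHN] C. Bowman, M. De Visscher, A. Hazi, and E. Norton, *The anti-spherical Hecke categories for Hermitian symmetric pairs*, arXiv:2208.02584.

[BK] J.-L. Brylinski and M. Kashiwara, *Kazhdan–Lusztig conjecture and holonomic systems*, Invent. Math. 64 (1981).

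[Bo] B. Boe, *Kazhdan–Lusztig polynomials for Hermitian symmetric spaces*, Trans. Amer. Math. Soc. 309 (1988).

[CC] L. Casian and D. Collingwood, *The Kazhdan–Lusztig conjecture for generalized Verma modules*, Math. Z. 195 (1987).

[CLW] S.-J. Cheng, N. Lam, and W. Wang, *Super duality and irreducible characters of ortho-symplectic Lie superalgebras*, Invent. Math. 183 (2011).

[EH] W. Q. Erickson and M. Hunziker, *Stanley decompositions of modules of covariants*, arXiv preprint (2023).

[EJ] T. Enright and A. Joseph, *An intrinsic analysis of unitarizable highest weight modules*, Math. Ann. 288 (1990).

[ES] T. Enright and B. Shelton, *Categories of highest weight modules: applications to classical Hermitian symmetric pairs*, Mem. Amer. Math. Soc. 67 (1987), no. 367.

[EW] T. Enright and J. Willenbring, *Hilbert series, Howe duality and branching for classical groups*, Ann. of Math. 159 (2004).

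[Fa] C. K. Fan, *A Hecke algebra quotient and some combinatorial applications*, J. Algebraic Combin. 5 (1996).

[FK] J. Faraut and A. Korányi, *Function spaces and reproducing kernels on bounded symmetric domains*, J. Funct. Anal. 88 (1990).

[Hu] J. Humphreys, *Representations of Semisimple Lie Algebras in the BGG Category $\mathcal O$*, Amer. Math. Soc., 2008.

[Ja] J. C. Jantzen, *Kontravariante Formen auf induzierten Darstellungen halbeinfacher Lie-Algebren*, Math. Ann. 226 (1977).

[JK] I.-S. Jang and J.-H. Kwon, *Flagged Littlewood–Richardson tableaux and branching rule for classical groups*, J. Combin. Theory Ser. A 181 (2021).

[Kw] J.-H. Kwon, *Combinatorial extension of stable branching rules for classical groups*, Trans. Amer. Math. Soc. 370 (2018).

[Li] P. Littelmann, *Paths and root operators in representation theory*, Ann. of Math. 142 (1995).

[LS] A. Lascoux and M.-P. Schützenberger, *Polynômes de Kazhdan & Lusztig pour les grassmanniennes*, Astérisque 87–88 (1981).

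[NP] S. Nguyen and P. Pylyavskyy, *Temperley–Lieb crystals*, arXiv:2402.18716.

[PZ] P. Pandžić and G. Zhang, *On the $K$-types of certain families of unitary highest weight representations of Hermitian Lie groups*, arXiv:2610.04505.

[RS] B. Rhoades and M. Skandera, *Temperley–Lieb immanants*, Ann. Comb. 9 (2005).

[Sc] W. Schmid, *Die Randwerte holomorpher Funktionen auf hermitesch symmetrischen Räumen*, Invent. Math. 9 (1969).

[So] W. Soergel, *Kazhdan–Lusztig polynomials and a combinatoric for tilting modules*, Represent. Theory 1 (1997).

[Su] S. Sundaram, *On the combinatorics of representations of $\mathrm{Sp}(2n,\mathbb C)$*, Ph.D. thesis, MIT, 1986.
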